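\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\pd}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\brac}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Boundary regularity without a H\"older assumption]{Regularity for nonlinear elliptic boundary value problems and free boundaries without a H\"older assumption}
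\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solution of a nonlinear elliptic system with nonlinear complementing boundary conditions is smooth up to the boundary as soon as its derivatives of top order are continuous. It is analytic if the equations are. The boundary conditions may involve these derivatives, and in this case the theory of Agmon, Douglis, Nirenberg and Morrey requires them to be H\"older continuous. Continuity can even be replaced by boundedness and small mean oscillation, in the domain and on the boundary. We apply this to free boundaries: for general elliptic systems with coercive jump conditions, a $C^1$ interface is analytic. One example is a wall along which a steady viscous flow has constant shear. No maximum principle, variational structure or restriction on the dimension is needed.
\end{abstract}

\maketitle
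\tableofcontents

\section{Introduction}

The purpose of this article is to remove the H\"older assumption from the regularity theory of nonlinear elliptic boundary value problems. We then apply this to free boundaries. That $C^{1,\alpha}$ implies analytic is a general fact, which depends only on ellipticity. The step from $C^1$ to $C^{1,\alpha}$ has been made case by case, with tools that most systems do not have. We show that it also depends only on ellipticity.

Points of $\R^{1+n}$, $n\ge 1$, are written $\bx=(t,x)$, and $\pd_0=\pd_t$. We set
$$
Q(x,r)=x+(-r,r)^n,\qquad T(x,r)=(0,2r)\times Q(x,r),
$$
and write $Q_r,T_r$ when $x=0$. The model to keep in mind is the system for an $\R^m$-valued function $u$
\begin{equation}\label{eq:model}
\divv a(\bx,u,\nabla u)=b(\bx,u,\nabla u)\ \text{ in } T_1,\qquad g(x,u,\nabla u)=0\ \text{ on } Q_1,
\end{equation}
with smooth $a,b,g$. Assume that its linearization is elliptic and satisfies the complementing condition. We are interested in two problems.

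\medskip

\textbf{Problem 1:} Is a solution of \eqref{eq:model} which is $C^1$ up to the boundary smooth? More generally, is every classical solution of a nonlinear problem of Agmon-Douglis-Nirenberg type smooth?

\medskip

\textbf{Problem 2:} Let solutions of elliptic systems satisfy overdetermined conditions of complementing type on an unknown $C^1$ hypersurface, and assume no more than continuity of the quantities in these conditions. Is the hypersurface smooth?

\medskip

We first discuss Problem 1. By \cite{ADN, Mo}, the answer is positive if the derivatives of top order are H\"older continuous. Their continuity is enough if they do not occur in the boundary conditions, or occur only through the conormal derivative, because difference quotients and $L^p$ estimates then apply. This fails for \eqref{eq:model}. Difference quotients of $u$ satisfy a linear boundary condition of order one with merely continuous coefficients. Schauder estimates need a Dini condition on these coefficients, and $W^{2,p}$ estimates need them to be multipliers of $W^{1-1/p,p}$. For one equation with an oblique condition, the Harnack inequality takes over \cite{LT}. For holomorphic maps of one variable with boundary values in a totally real manifold, the answer is a theorem of Chirka \cite{Ch}. To our knowledge, the case of general systems was open.

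Problem 2 is tied to Problem 1 by the method of Kinderlehrer, Nirenberg and Spruck \cite{KN, KNS}, since straightening the hypersurface makes even linear equations nonlinear. For conditions of order one, $u$ is assumed to be $C^2$ in \cite{KN}. The general theory of Koch, Leoni and Morini \cite{KLM} starts from H\"older continuous gradients. In applications, this starting point is reached by a separate argument, based on comparison principles, harmonic measure or monotonicity formulas. See for example \cite{AC, Ca, J, E, MTV}. These arguments often start from much less than $C^1$, but they use the structure of scalar equations.

We treat both problems in one setting. Let $s\ge1$, and let $F_\alpha$, $|\alpha|\le s$, and $G$ be smooth vector-valued functions on $\R^N$. Consider, for a bounded $\R^N$-valued function $V$ and some $r\le 1$,
\begin{equation}\label{eq:main}
\sum_{|\alpha|\le s}\pd^\alpha F_\alpha(V)=0\ \text{ in } T_r,\qquad G(V_0)=0\ \text{ a.e. on } Q_r.
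\end{equation}
The equations hold in the sense of distributions, and their number is arbitrary. The trace $V_0(x)$ is the essential limit of $V(t,x)$ as $t\to0$, which is assumed to exist for almost every $x$. For \eqref{eq:model}, one takes $s=1$ and $V=(\bx,u,\nabla u)$. Given $P\in\R^N$, set
$$
A_P(\zeta)=\sum_{|\alpha|=s}DF_\alpha(P)\zeta^\alpha,\qquad B_P=DG(P).
$$
We call $P$ \emph{elliptic} if $A_P(\zeta)$ is injective for all $\zeta\in\R^{1+n}\setminus\{0\}$. We call it \emph{coercive} if, in addition, for all $\xi\in\R^n\setminus\{0\}$ the only $v\in H^1(\R_+;\C^N)$ with
\begin{equation}\label{eq:LS}
A_P(\pd_t,i\xi)v=0,\qquad B_Pv(0)=0
\end{equation}
is $v=0$. Both conditions are open (Lemma \ref{lem:ode}). Here are our main results.

\begin{thm}\label{thm:main1}
Let $K$ be a compact set of elliptic points and $K_0$ a compact set of coercive points. There is $\varepsilon>0$ with the following property. If $V$ solves \eqref{eq:main}, $V$ takes values in $K$, $V_0$ takes values in $K_0$, and
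\begin{equation}\label{eq:small}
\|V\|_{\BMO(T_r)}+\|V_0\|_{\BMO(Q_r)}\le\varepsilon,
\end{equation}
then $V$ is $C^\infty$ up to the boundary near $0$. It is real analytic there if the $F_\alpha$ and $G$ are. In particular, this holds if $V$ is continuous up to the boundary and $V(0)$ is coercive.
\end{thm}

The condition on $V_0$ in \eqref{eq:small} cannot be dropped, even for the Cauchy-Riemann system (Remark \ref{rem:sharp}).

\begin{cor}\label{cor:adn}
The answer to Problem 1 is positive, for systems of any order and with any Douglis-Nirenberg weights. The solution is analytic if the equations and boundary conditions are.
\end{cor}

A detailed statement is in Section \ref{sec:adn}. For Problem 2, let $\Gamma=\{t=\varphi(x)\}$ be a Lipschitz graph through $0$, and let $\Omega^\pm$ be its two sides in a neighborhood of $0$. Consider bounded solutions $V^\pm$, with traces $V_0^\pm$ along almost every vertical line, of
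\begin{equation}\label{eq:fb}
\sum_{j=0}^n\pd_jF^\pm_j(V^\pm)=H^\pm(V^\pm)\ \text{ in }\Omega^\pm,\qquad G(\nabla\varphi,V_0^+,V_0^-)=0\ \text{ a.e.,}
\end{equation}
with smooth $F_j^\pm,H^\pm,G$. In a one-phase problem, $V^-$ is absent. The natural notion of a coercive triple $(q,P^+,P^-)$ is given in Definition \ref{def:triple}.

\begin{thm}\label{thm:main2}
Assume that $V^\pm$ take values in compact sets of elliptic points, and that $(\nabla\varphi,V_0^+,V_0^-)$ takes values in a compact set of coercive triples. If $\nabla\varphi$, $V^\pm$ and $V_0^\pm$ are continuous, or only in $\VMO$, then near $0$ the graph $\Gamma$ is $C^\infty$ and $V^\pm$ are $C^\infty$ up to $\Gamma$. They are analytic if $F_j^\pm,H^\pm,G$ are.
\end{thm}

The $\VMO$ class has a concrete use. For semilinear systems, the hypothesis on $V^\pm$ and $V_0^\pm$ often follows from the one on $\nabla\varphi$ (Proposition \ref{prop:auto}). The next result is an example. For the Stokes system, its boundary condition is the one found by Pironneau \cite{Pi} for bodies of least drag.

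\begin{cor}\label{cor:ns}
Let $\Gamma$ be $C^1$, or Lipschitz with $\nabla\varphi\in\VMO$. Let $(u,p)$ solve the stationary Stokes or Navier-Stokes equations in $\Omega^+$, with $\nabla u$ and $p$ bounded and having traces. If $u=0$ on $\Gamma$ and $|\nabla u|$ is a positive constant a.e.\ on $\Gamma$, then $\Gamma$ is analytic.
\end{cor}

\emph{The point of the proof is that the boundary condition is used only in $L^2(\R^n)$, where continuous coefficients do no harm. In exchange, the error made by linearizing the equations must be small in a square function norm. It is small because the equations force $t|\nabla V|^2\,dtdx$ to be a Carleson measure with small norm.}

Several ingredients come from elsewhere. We take as unknown the quantity which carries the highest normal derivative. This is a nonlinear version of the conormal gradient in the first order approach of Auscher, Axelsson and McIntosh \cite{AAMc, AA}. Errors are absorbed by pairing a Carleson measure with a non-tangential maximal function, as is done for linear equations in \cite{KP, DPP, AA}. Small mean oscillation of the gradient is known to give regularity for second order systems in the interior and under Dirichlet conditions. See \cite{I} and the references there. Our interior lemma is of this kind.

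After some preliminaries, we prove the linear estimates in Section \ref{sec:linear} and the nonlinear ones in Section \ref{sec:apriori}. Theorem \ref{thm:main1} follows in Section \ref{sec:proof}, and the last two sections contain the applications. Apart from standard real analysis, the only result we quote is Morrey's theorem on analyticity of smooth solutions.

\section{Setup}

\subsection{Notation and some review}
Cubes have sides parallel to the axes. The radius of a cube $S$ is half its side length, and $\lambda S$ is its concentric dilate. Note that $T(x,t)$ is the cube of $\R^{1+n}$ with center $(t,x)$ and radius $t$. We write $h_S$ for the mean of $h$ on $S$, and
$$
\osc(h,S)=\big((|h-h_S|^2)_S\big)^{1/2},\qquad \|h\|_{\BMO(W)}=\sup_{S\subset W}\osc(h,S).
$$
A function on a Lipschitz domain $\Omega$ is in $\VMO$ if its oscillation on $\Omega\cap S$ tends to $0$ with the radius of $S$, uniformly for cubes centered in $\Omega$. We set $\brac\xi=1+|\xi|$ and $N_*h(z)=\sup\{|h(t,x)|\,;\,x\in Q(z,t)\}$.

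We use the John-Nirenberg inequality, Campanato's characterization of H\"older spaces, and Carleson's inequality
$$
\iint|h|^2\,d\mu\lesssim \|N_*h\|_2^2\ \sup_{z,\sigma}\sigma^{-n}\mu(T(z,\sigma)).
$$

\subsection{The inhomogeneous problem}
It is convenient to regard the terms of lower order as data. Thus we study
\begin{equation}\label{eq:inhom}
\sum_{|\alpha|=s}\pd^\alpha F_\alpha(V)=\sum_{|\alpha|<s}\pd^\alpha f_\alpha,\qquad G(V_0)=g,
\end{equation}
with $f=(f_\alpha)\in L^\infty$. Solutions always take values in $K$, and their traces in $K_0$. Unless otherwise said, constants depend only on $n,s,K,K_0$ and the functions $F_\alpha,G$ in \eqref{eq:inhom}. If $r\le1$, then $V(r\,\cdot)$ solves a system of the same form, whose data in the interior are bounded by $r\|f\|_\infty$.

The index $\perp$ stands for $\alpha=(s,0,\ldots,0)$. For $P$ close to $K\cup K_0$, we have
\begin{equation}\label{eq:ell}
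|A_P(\zeta)z|\gtrsim|\zeta|^s|z|,\qquad \zeta\in\R^{1+n},\ z\in\C^N.
\end{equation}
In particular, $A_\perp=DF_\perp(P)$ has the bounded left inverse $\Pi_P=(A_\perp^TA_\perp)^{-1}A_\perp^T$.

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:prim}
Let $I$ be an interval of length $1$, and let $\psi,h_j\in L^2(I)$ satisfy $\psi^{(s)}=\sum_{j<s}h_j^{(j)}$. Then $\|\psi\|_{H^1(I)}\lesssim\|\psi\|_{L^2(I)}+\sum\|h_j\|_{L^2(I)}$.
\end{lem}

\begin{proof}
Let $J$ denote integration from the left endpoint. Then $\psi-\sum J^{s-j}h_j$ is a polynomial of degree less than $s$, and all norms on such polynomials are equivalent.
\end{proof}

\begin{lem}\label{lem:iter}
Let $\omega\ge0$ be non-decreasing on $(0,r_0]$. Assume that for $r\le r_0$ and $\theta\le2^{-8}$,
\begin{equation}\label{eq:iter}
\omega(\theta r)\le C\theta^{1/2}\omega(r)+C_\theta\big(\omega(r)^2+\gamma(r)\big),
\end{equation}
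and that $\omega(r_0)$ is small enough in terms of these constants. If $\gamma(r)\to0$ as $r\to0$, then $\omega(r)\to0$. If $\gamma(r)=Mr$, then $\omega(r)\lesssim(r/r_0)^{2/5}(\omega(r_0)+Mr_0)$.
\end{lem}

\begin{proof}
Fix $\theta$ with $2C\theta^{1/2}\le\theta^{2/5}$, and require $2C_\theta\omega(r_0)\le\theta^{2/5}$. Then $\omega(\theta r)\le\theta^{2/5}\omega(r)+C_\theta\gamma(r)$, and we iterate.
\end{proof}

\section{Linear estimates}\label{sec:linear}

We consider the system with constant coefficients
\begin{equation}\label{eq:lin}
A_P(\pd)w+\sum_{|\alpha|=s}\pd^\alpha R_\alpha=\sum_{|\alpha|<s}\pd^\alpha f_\alpha.
\end{equation}
Let $\chi$ be a smooth cut-off function. By the Leibniz rule, $\chi w$ solves a system of the same form, with $\chi R$ in place of $R$. The new $f_\alpha$ are linear combinations of $\chi'w$, $\chi'R$ and $\chi'f$, where $\chi'$ runs over $\chi$ and its derivatives of order at most $s$. We keep this meaning of $\chi'$ throughout the section.

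\subsection{The one dimensional case}
Here $\|\cdot\|$ is the norm of $L^2(\R_+)$.

\begin{lem}\label{lem:ode}
Let $P$ be close enough to $K_0$. Let $w\in H^1(\R_+)$ and $h=(h_0,\ldots,h_s)\in L^2(\R_+)$ satisfy
$$
A_P(\pd_t,i\xi)w=\sum_{j\le s}h_j^{(j)},\qquad \Pi_Ph_s=0.
$$
If $|\xi|\le1$, then $\|w\|_{H^1}\lesssim\|w\|+\|h\|$. If $|\xi|=1$, then $\|w\|_{H^1}\lesssim|B_Pw(0)|+\|h\|$. In particular, $P$ is coercive.
\end{lem}

\begin{proof}
Apply $\Pi_P$ to the equation and use Lemma \ref{lem:prim} on each interval $(k,k+1)$. This gives the first estimate.

Now let $|\xi|=1$. Take $\chi$ equal to $0$ near $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $A_P(\pd_t,i\xi)(\chi w)=\sum_{j\le s}\tilde h_j^{(j)}$ on $\R$, with $\|\tilde h\|\lesssim\|h\|+\|w\|_{L^2(0,1)}$. By \eqref{eq:ell} and Plancherel's theorem, $\|\chi w\|\lesssim\|\tilde h\|$. With the first estimate, we get
\begin{equation}\label{eq:compact}
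\|w\|_{H^1}\lesssim\|h\|+\|w\|_{L^2(0,1)}.
\end{equation}
If the second estimate fails, there are $P_k,\xi_k,w_k,h_k$ with $\|w_k\|_{H^1}=1$ and
$$
\dist(P_k,K_0)+|B_{P_k}w_k(0)|+\|h_k\|\to0.
$$
Along a subsequence, $P_k\to P\in K_0$, $\xi_k\to\xi$, and $w_k\to v$ weakly in $H^1$ and uniformly on $[0,1]$. Then $v$ solves \eqref{eq:LS}, and $v\ne0$ by \eqref{eq:compact}. This is a contradiction.
\end{proof}

\subsection{Estimates at the boundary}
For $T\subset\R^{1+n}$, the $H^{1/2}$ semi-norm is given by
$$
[w]_T^2=\int_T\int_T\frac{|w(\bx)-w(\by)|^2}{|\bx-\by|^{n+2}}\,d\bx\,d\by.
$$

\begin{prop}\label{prop:linbd}
Let $P$ be close enough to $K_0$. Let $w,R\in H^1(T_1)$ and $f\in L^2(T_1)$ satisfy \eqref{eq:lin} in $T_1$, with $\Pi_PR_\perp=0$. Set $E=\|w\|_{L^2(T_1)}$, and let $D>0$ satisfy
$$
\iint_{T_1}\big(t|\nabla R|^2+|R|^2+|f|^2\big)+\int_{Q_1}|B_Pw(0,\cdot)|^2\le D^2.
$$
Then the following hold.
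\begin{enumerate}
\item $[w]_{T_{1/2}}\lesssim D+E$.
\item On $\overline{T_{1/2}}$, we have $w=w_1+w_2$ with $\sup_t\|w_1(t,\cdot)\|_2\lesssim D$ and $\|w_2\|_{C^{1/2}}\lesssim D+E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi\in C_0^\infty([0,2)\times Q_1)$. Hats denote Fourier transforms in $x$, and $\|\cdot\|$ is the $L^2$ norm in $t$ at fixed $\xi$. Set
$$
e_\chi(\xi)=\brac\xi\|\wh{\chi w}\|^2+\brac\xi^{-1}\|\pd_t\wh{\chi w}\|^2,
$$
and note that $\sup_t|\wh{\chi w}(t,\xi)|^2\le e_\chi(\xi)$. We apply Lemma \ref{lem:ode} to the equation for $\wh{\chi w}$. We use the first estimate if $|\xi|\le1$, and the second one in the variable $|\xi|t$ if $|\xi|\ge1$. For almost every $\xi$, this yields
$$
e_\chi(\xi)\lesssim|B_P\wh{\chi w}(0,\xi)|^2+\brac\xi\|\wh{\chi R}\|^2+\brac\xi^{-1}\sum_{\chi'}\big(\|\wh{\chi'w}\|^2+\|\wh{\chi'R}\|^2+\|\wh{\chi'f}\|^2\big).
$$
For $h\in H^1(\R_+)$ with bounded support, integration by parts gives
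$$
|\xi|\,\|h\|^2=-2|\xi|\re\int_0^\infty t\,h'\cdot\overline h\,dt\le\int_0^\infty t\big(|h'|^2+|\xi|^2|h|^2\big)\,dt.
$$
Taking $h=\wh{\chi R}$, we obtain
\begin{equation}\label{eq:freq}
e_\chi(\xi)\le d_\chi(\xi)+C\brac\xi^{-1}\sum_{\chi'}\|\wh{\chi'w}\|^2,\qquad\int d_\chi\le C_\chi D^2.
\end{equation}

Let $\Lambda=1+E/D$ and $m_k(\xi)=\min(\brac\xi^k,\Lambda)$. We claim that for all $\chi$ and all integers $k\ge0$,
\begin{equation}\label{eq:mk}
\int m_k^2\,e_\chi\,d\xi\le C_{\chi,k}(D+E)^2.
\end{equation}
For $k=0$, this is \eqref{eq:freq}. For $k\ge1$, multiply \eqref{eq:freq} by $m_k^2$. The first term contributes at most $C_\chi\Lambda^2D^2=C_\chi(D+E)^2$. As $m_k\le\brac\xi m_{k-1}$, the second one is at most $C\sum m_{k-1}^2e_{\chi'}$. The claim follows by induction.

Fix $\chi=1$ on $T_{1/2}$. Extend $\chi w$ evenly in $t$, and let $\tau$ be dual to $t$. Since $|\tau|+|\xi|\lesssim\brac\xi+\brac\xi^{-1}\tau^2$, the case $k=0$ bounds the $H^{1/2}(\R^{1+n})$ norm of this extension. This proves (1).

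Next, fix $k>\frac n2+1$. Let $w_2$ be the part of $\chi w$ with frequencies $\brac\xi^k\le\Lambda$, and $w_1=\chi w-w_2$. By \eqref{eq:mk}, $\|w_1(t,\cdot)\|_2\lesssim\Lambda^{-1}(D+E)=D$ for all $t$. Also $w_2$ is bounded in $L^\infty_tH^k_x$, and $\pd_tw_2$ in $L^2_tH^{k-1/2}_x$, by $C(D+E)$. The Sobolev embedding gives (2).
\end{proof}

\subsection{Estimates in the interior}
Write $d_hw=w(\cdot+h)-w$.

\begin{prop}\label{prop:linint}
Let $P$ be close enough to $K$. Let $w,R,f\in L^2(W)$ satisfy \eqref{eq:lin} in a cube $W\subset\R^{1+n}$ of radius $1$. Set $E=\|w\|_2$, and let $D>0$ satisfy $\|R\|_2+\|f\|_2\le D$.
\begin{enumerate}
\item If $\chi\in C_0^\infty(W)$, then $\|d_h(\chi w)\|_2\le C\|d_h(\chi R)\|_2+C_\chi|h|(D+E)$.
\item On $\frac12W$, we have $w=w_1+w_2$ with $\|w_1\|_2\lesssim D$ and $\|w_2\|_{C^{1/2}}\lesssim D+E$.
\end{enumerate}
\end{prop}

\begin{proof}
Take Fourier transforms in all variables. By \eqref{eq:ell},
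$$
|\wh{\chi w}(\zeta)|\lesssim|\wh{\chi R}(\zeta)|+\brac\zeta^{-1}\sum_{\chi'}\big(|\wh{\chi'w}|+|\wh{\chi'R}|+|\wh{\chi'f}|\big)(\zeta).
$$
Multiplying by $|e^{ih\cdot\zeta}-1|$ gives (1). The induction used for \eqref{eq:mk} gives $\|m_k(\zeta)\wh{\chi w}\|_2\le C_{\chi,k}(D+E)$, and we split the frequencies as before to get (2).
\end{proof}

\section{\textit{A priori} estimates}\label{sec:apriori}

For a solution of \eqref{eq:inhom}, set
$$
\omega(x,r)=\|V\|_{\BMO(T(x,r))}+\|V_0\|_{\BMO(Q(x,r))}.
$$
This section is devoted to the following result.

\begin{thm}\label{thm:decay}
There is $\varepsilon_0>0$ with the following property. Let $V$ solve \eqref{eq:inhom} in $T_{r_0}$, $r_0\le1$, with $\omega(0,r_0)+r_0\|f\|_\infty\le\varepsilon_0$.
\begin{enumerate}
\item If $\|g\|_{\BMO(Q_r)}\to0$ as $r\to0$, then $\omega(0,r)\to0$.
\item If $g=0$, then $V\in C^{2/5}(\overline{T_{r_0/4}})$, with semi-norm at most $Cr_0^{-2/5}$.
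\end{enumerate}
\end{thm}

\subsection{Interior estimates}

\begin{lem}\label{lem:int}
Let $V$ solve the system in \eqref{eq:inhom} in a cube $W$ of radius $\rho\le1$. Assume that $\kappa=\|V\|_{\BMO(W)}+\rho\|f\|_\infty$ is small enough. Then, for every cube $S\subset\frac12W$ of radius $\theta\rho$,
\begin{equation}\label{eq:int1}
\osc(V,S)\le C\theta^{1/2}\kappa+C_\theta(\kappa^2+\rho\|f\|_\infty).
\end{equation}
Moreover,
\begin{gather}
\label{eq:int2}
\sup_{\frac34W}|V-V_W|+\rho^{2/5}[V]_{C^{2/5}(\frac34W)}\lesssim\kappa,\\
\label{eq:int3}
\iint_{\frac12W}|\nabla V|^2\lesssim\rho^{n-1}\big(\osc(V,W)^2+\rho^2\|f\|_\infty^2\big).
\end{gather}
\end{lem}

\begin{proof}
We may take $\rho=1$. The point $P=V_W$ is within $\kappa$ of $K$. The functions
$$
w=V-P,\qquad R_\alpha=F_\alpha(V)-F_\alpha(P)-DF_\alpha(P)w
$$
satisfy \eqref{eq:lin}, and $|R|\lesssim|w|^2$. By the John-Nirenberg inequality, $\|R\|_2\lesssim\kappa^2$. Thus \eqref{eq:int1} follows from Proposition \ref{prop:linint}, (2).

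Fix $\bx\in\frac34W$. For $r\le\frac14$, let $\omega(r)$ be the $\BMO$ norm of $V$ on the cube $W_r$ with center $\bx$ and radius $r$. If $S\subset W_{\theta r}$ and $\theta\le2^{-8}$, then $(2\theta)^{-1}S\subset W_r$. Applying \eqref{eq:int1} in $(2\theta)^{-1}S$, we get \eqref{eq:iter} with $\gamma(r)=r\|f\|_\infty$. Hence $\omega(r)\lesssim\kappa r^{2/5}$, and \eqref{eq:int2} follows from Campanato's theorem.

Finally, take $\chi\in C_0^\infty(\frac34W)$ equal to $1$ on $\frac12W$. By \eqref{eq:int2}, we have $|d_hR|\lesssim\kappa|d_hw|$ near the support of $\chi$ for small $h$. So
$$
\|d_h(\chi R)\|_2\lesssim\kappa\|d_h(\chi w)\|_2+|h|\,\|w\|_2.
$$
Insert this in Proposition \ref{prop:linint}, (1), and absorb the first term. As $|R|\lesssim|w|$, we obtain \eqref{eq:int3}.
\end{proof}

In the next two subsections, $V$ solves \eqref{eq:inhom} in $T_1$, and
$$
\kappa=\omega(0,1)+\|f\|_\infty
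$$
is small enough. By Lemma \ref{lem:int}, $V$ is continuous and locally $H^1$ in $T_1$. In particular, $V(t,x)\to V_0(x)$ for almost every $x$.

\subsection{Non-tangential maximal estimates}

\begin{lem}\label{lem:nt}
Let $T(y,\ell)\subset T_{1/4}$ and $P=(V_0)_{Q(y,\ell)}$. Then for $p=2,4$,
$$
\big\|N_*\big((V-P)1_{T(y,\ell)}\big)\big\|_p\lesssim\kappa\,\ell^{n/p}.
$$
\end{lem}

\begin{proof}
For $(t,x)\in T_{1/4}$, set $P_1=V_{T(x,t)}$ and $P_0=(V_0)_{Q(x,t)}$. By \eqref{eq:int2}, $|V(t,x)-P_1|\lesssim\kappa$. We claim that
\begin{equation}\label{eq:means}
|P_1-P_0|\lesssim\kappa.
\end{equation}
Admit this for a moment. Then $|V(t,x)-P|\le C\kappa+(|V_0-P|)_{Q(x,t)}$ on $T(y,\ell)$. So the function to be estimated is dominated by the Hardy-Littlewood maximal function of $(\kappa+|V_0-P|)1_{Q(y,3\ell)}$. We conclude with the John-Nirenberg inequality.

To prove \eqref{eq:means}, rescale $T(x,t)$ to $T_1$, and fix $\phi\in C_0^\infty(Q_1)$ with $\int\phi=1$. The function
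$$
\psi(\tau)=\int\phi(z)\big(F_\perp(V(\tau,z))-F_\perp(P_1)\big)\,dz
$$
satisfies $\psi^{(s)}=\sum_{j<s}h_j^{(j)}$ on $(0,1)$. Here the $h_j$ are integrals of $F_\alpha(V)-F_\alpha(P_1)$ and $f_\alpha$ against derivatives of $\phi$. The $L^2$ norms of $\psi$ and $h_j$ are $O(\kappa)$, so $|\psi(0)|\lesssim\kappa$ by Lemma \ref{lem:prim}. Therefore $|F_\perp(P_0)-F_\perp(P_1)|\lesssim\kappa$. As $P_0$ is close to $K_0$, Taylor's formula and \eqref{eq:ell} give
$$
|P_1-P_0|\lesssim\kappa+|P_1-P_0|^2.
$$
Thus either $|P_1-P_0|\le C\kappa$ or $|P_1-P_0|\ge c$, with fixed $C,c>0$. Now $|P_1-P_0|$ is a continuous function of $(t,x)\in T_{1/4}$. For almost every $x$, its upper limit as $t\to0$ is $O(\kappa)$, since $V(t,x)$ and $P_0$ both tend to $V_0(x)$. By connectedness, the first alternative holds everywhere.
\end{proof}

\subsection{Carleson measure estimates}
We do not know yet that $t|\nabla V|^2$ is integrable, so we move the boundary. For $0<\delta<\frac1{64}$, set
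$$
V^\delta(t,x)=V(t+\delta,x),\qquad d\mu_\delta=t|\nabla V^\delta|^2\,dtdx.
$$
Call $T(y,\ell)$ admissible if $Q(y,16\ell)\subset Q_{1/4}$. Let $M_\delta^2$ be the supremum of $\ell^{-n}\mu_\delta(T(y,\ell))$ over admissible cubes.

\begin{lem}\label{lem:carleson}
We have $M_\delta\lesssim\kappa$, uniformly in $\delta$.
\end{lem}

\begin{proof}
Let $T(y,\ell)$ be admissible. If $\ell\le\delta$, then $\mu_\delta(T(y,\ell))\lesssim\kappa^2\ell^n$ by \eqref{eq:int3}. Covering larger cubes by cubes of radius $\delta$, we also see that $M_\delta<\infty$. From now on, $\ell>\delta$.

\medskip

\textbf{Step 1:} The Carleson norm of $\mu_\delta1_{T(y,4\ell)}$ is at most $C(M_\delta+\kappa)^2$.

The cubes $T(z,\sigma)$ with $\sigma\le\ell/2$ which meet $T(y,4\ell)$ are admissible. For larger cubes, it is enough to bound the total mass. The part of $T(y,4\ell)$ where $t<\ell$ is covered by $8^n$ admissible cubes of radius $\ell/2$. The remaining part has measure $O(\kappa^2\ell^n)$ by \eqref{eq:int3}.

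\medskip

\textbf{Step 2:} Linearization.

The point $P=(V_0)_{Q(y,5\ell)}$ is within $\kappa$ of $K_0$. Set
\begin{equation}\label{eq:w}
w=\Pi_P\big(F_\perp(V^\delta)-F_\perp(P)\big),
\end{equation}
and
$$
R_\alpha=F_\alpha(V^\delta)-F_\alpha(P)-DF_\alpha(P)w,\qquad R'=V^\delta-P-w.
$$
These functions are in $H^1(T(y,4\ell))$. They satisfy \eqref{eq:lin}, and $\Pi_PR_\perp=0$ by the choice of $w$. As functions of $V^\delta$, both $R$ and $R'$ vanish to second order at $P$. Hence
\begin{equation}\label{eq:quad}
|R|+|R'|\lesssim|V^\delta-P|^2,\qquad|\nabla R|+|\nabla R'|\lesssim|V^\delta-P|\,|\nabla V^\delta|.
\end{equation}
Since $\delta<\ell$, we have $N_*((V^\delta-P)1_{T(y,4\ell)})\le N_*((V-P)1_{T(y,5\ell)})$. By Step 1, Carleson's inequality and Lemma \ref{lem:nt},
\begin{equation}\label{eq:error}
\iint_{T(y,4\ell)}t\big(|\nabla R|^2+|\nabla R'|^2\big)\lesssim\kappa^2(M_\delta+\kappa)^2\ell^n.
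\end{equation}
Let $\beta_\delta^2$ be the mean of $|B_Pw(0,\cdot)|^2$ on $Q(y,4\ell)$. We use Lemma \ref{lem:nt} again to bound $R$ and $w$. After rescaling $T(y,4\ell)$ to $T_1$, Proposition \ref{prop:linbd} applies with
\begin{equation}\label{eq:D}
D\lesssim\kappa(M_\delta+\kappa)+\|f\|_\infty+\beta_\delta,\qquad E+\beta_\delta\lesssim\kappa.
\end{equation}
Its first part yields
\begin{equation}\label{eq:half}
[w]^2_{T(y,2\ell)}\lesssim(\kappa^2M_\delta^2+\kappa^2)\ell^n.
\end{equation}

\textbf{Step 3:} Absorption.

Cut $T(y,\ell)$ into Whitney cubes $W$, such that a cube of radius $\rho$ occupies the heights $2\rho<t<4\rho$. The cubes $2W$ lie in $T(y,2\ell)$ and have bounded overlap. Apply \eqref{eq:int3} to $V^\delta=P+w+R'$ on $2W$, and the Poincar\'e inequality to $R'$. We get
\begin{align*}
\mu_\delta(W)&\lesssim\rho^n\osc(V^\delta,2W)^2+\rho^{n+2}\|f\|_\infty^2\\
&\lesssim[w]_{2W}^2+\iint_{2W}t|\nabla R'|^2+\rho^{n+2}\kappa^2.
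\end{align*}
Summing over $W$ and using \eqref{eq:error} and \eqref{eq:half}, we find $\mu_\delta(T(y,\ell))\lesssim(\kappa^2M_\delta^2+\kappa^2)\ell^n$. Thus $M_\delta^2\le C\kappa^2M_\delta^2+C\kappa^2$. As $M_\delta$ is finite and $\kappa$ is small, the lemma follows.
\end{proof}

So far, the relation $G(V_0)=g$ has not been used. It improves the bound on $\beta_\delta$.

\begin{lem}\label{lem:step}
Let $S\subset T_{1/32}$ and $S_0\subset Q_{1/32}$ be cubes of radius $\theta$. Then
$$
\osc(V,S)+\osc(V_0,S_0)\le C\theta^{1/2}\kappa+C_\theta\big(\kappa^2+\|f\|_\infty+\|g\|_{\BMO(Q_1)}\big).
$$
\end{lem}

\begin{proof}
Take $y=0$ and $\ell=\frac1{64}$ in Step 2 above. By \eqref{eq:D} and Lemma \ref{lem:carleson}, $D\lesssim\kappa^2+\|f\|_\infty+\beta_\delta$. By \eqref{eq:quad} and Lemma \ref{lem:nt} with $p=4$, the norm of $R'(t,\cdot)$ in $L^2(Q_{4\ell})$ is $O(\kappa^2)$, uniformly in $t$. Hence Proposition \ref{prop:linbd}, (2), gives
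$$
\osc(V^\delta,S)+\osc(V(\delta,\cdot),S_0)\le C\theta^{1/2}\kappa+C_\theta(\kappa^2+\|f\|_\infty+\beta_\delta).
$$
Let $\delta\to0$. By dominated convergence, the left hand side tends to the quantity to be estimated, and $B_Pw(0,\cdot)$ tends in $L^2$ to
$$
B_P(V_0-P)+O(|V_0-P|^2)=g-G(P)+O(|V_0-P|^2).
$$
Since $P$ is the mean of $V_0$ on $Q_{5\ell}$, Taylor's formula gives $|g_{Q_{5\ell}}-G(P)|\lesssim\kappa^2$. Therefore $\lim\beta_\delta\lesssim\kappa^2+\|g\|_{\BMO(Q_1)}$.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:decay}}
Let $T(x,r)\subset T_{r_0}$ and $\theta\le2^{-8}$. Consider a subcube $S$ of $T(x,\theta r)$ or of $Q(x,\theta r)$, with radius $\sigma$ and center $(t,y)$, where $t=0$ in the second case. Set $\rho=\sigma/(2\theta)\le r/2$.

If $t\le\rho/64$, then $S$ is contained in $T(y,\rho/32)$ or in its base. We apply Lemma \ref{lem:step}, rescaled to $T(y,\rho)\subset T(x,r)$. If $t>\rho/64$, the cube $W$ with center $(t,y)$ and radius $\rho/64$ lies in $T(x,r)$, and $S\subset\frac12W$. We then apply \eqref{eq:int1}. Taking the supremum over $S$, we see that $\omega(x,\cdot)$ satisfies \eqref{eq:iter} with
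$$
\gamma(r)=r\|f\|_\infty+\|g\|_{\BMO(Q(x,r))}.
$$
Lemma \ref{lem:iter} gives (1).

If $g=0$, the same lemma gives $\omega(y,t)\lesssim(t/r_0)^{2/5}$ for $(t,y)\in T_{r_0/4}$. Let $S\subset T_{r_0/4}$ have center $(t,y)$ and radius $\sigma$, so that $S\subset T(y,t)$. Then $\osc(V,S)\lesssim(\sigma/r_0)^{2/5}$. This is immediate if $\sigma\ge t/2$, and follows from \eqref{eq:int2} on $T(y,t)$ otherwise. Campanato's theorem gives (2). \qed

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof}

Take $\varepsilon=\varepsilon_0/2$ and $f_\alpha=-F_\alpha(V)$ for $|\alpha|<s$. After decreasing $r$, Theorem \ref{thm:decay} applies. So $V$ is $C^{2/5}$ up to the boundary near $0$, and its boundary values are in $K_0$. Set $P=V(0)$.

\subsection{Tangential derivatives}
Fix $1\le j\le n$, and let $V^h=V(\cdot+he_j)$ for small $h\in\R$. Assume that $|V^h-V|\le C|h|^\lambda$ near $0$ for some $\lambda\le1$. For $\eta>0$, the function
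$$
Z=\big(V,\ V^h,\ \eta|h|^{-\lambda}(V^h-V)\big)
$$
solves a system \eqref{eq:main} which does not depend on $h$ or $\eta$. In this system, $F_\alpha$ is replaced by
$$
(p,q,z)\mapsto\Big(F_\alpha(p),\ F_\alpha(q),\ \int_0^1DF_\alpha(p+\tau(q-p))z\,d\tau\Big),
$$
and $G$ is replaced in the same way. The linearization at $(P,P,0)$ consists of three copies of the original one. So this point is coercive, and so are the points of a closed ball around it. If $\eta$, $r$ and $|h|$ are small, $Z$ is as close as we like to $(P,P,0)$ on $T_r$. By Theorem \ref{thm:decay}, (2), $|h|^{-\lambda}(V^h-V)$ is bounded in $C^{2/5}$ near $0$, uniformly in $h$.

In particular, the second differences of $V$ in the direction $e_j$ are $O(|h|^{\lambda+2/5})$. It is classical that the first differences are then $O(|h|^{\min(\lambda+2/5,1)})$ if $\lambda+\frac25\ne1$; see \cite[Lemma 5.6]{CC}. Starting from $\lambda=\frac25$, we reach $\lambda=\frac45$ and then $\lambda=1$. So the difference quotients are bounded in $C^{2/5}$, and $\pd_jV$ is continuous up to the boundary near $0$.

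Now $(V,\nabla_xV)$ is a continuous solution of the system obtained by adding the tangential derivatives of \eqref{eq:main}. Its linearization is block triangular with the original diagonal blocks, so it is coercive, and we may repeat the argument. This works at every boundary point near $0$. It also works at interior points and in all directions, with \eqref{eq:int2} in place of Theorem \ref{thm:decay}. Thus all the $\pd_x^\gamma V$ are continuous on a fixed $\overline{T_r}$.

\subsection{Normal derivatives}
The map $\Pi_PF_\perp$ is a local diffeomorphism at $P$. So, near $0$, $V$ is a smooth function of $w=\Pi_PF_\perp(V)$. Let $\mathcal C_k$ be the class of functions whose derivatives $\pd_t^l\pd_x^\gamma$ are continuous on $\overline{T_r}$ for $l\le k$ and all $\gamma$. We know that $V\in\mathcal C_0$.

If $V\in\mathcal C_k$, then \eqref{eq:main} gives $\pd_t^sw=\sum_{j<s}\pd_t^jh_j$ with $h_j\in\mathcal C_k$. With $J$ as in Lemma \ref{lem:prim}, $w-\sum J^{s-j}h_j$ is a polynomial in $t$. It belongs to $\mathcal C_0$, so its coefficients are smooth. Hence $w$ and $V$ are in $\mathcal C_{k+1}$. By induction, $V$ is $C^\infty$.

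\subsection{Analyticity}
We use Morrey's theorem \cite[Sections 6.7 and 6.8]{Mo}, in the form used in \cite{KNS}. Consider a smooth solution of an analytic square system, with analytic boundary conditions on a flat boundary. If the linearization at a boundary point is properly elliptic and satisfies the complementing condition, then the solution is analytic near this point. Our system may be overdetermined, so we derive a square one.

Write $\mathcal F(V)=\sum_{|\alpha|\le s}\pd^\alpha F_\alpha(V)$ and $A=A_P(\pd)$, and let $A^*$ be the formal adjoint. Green's formula reads
$$
\iint_{t>0}(Av\cdot z-v\cdot A^*z)=\sum_{k<s}\int_{t=0}\pd_t^kv\cdot C_kz,
$$
where $C_k$ has constant coefficients and is homogeneous of order $s-1-k$. Let $\pi$ be the orthogonal projection onto $\ker B_P$, and $\pi'$ the one onto the range of $B_P$. Then $V$ solves $A^*\mathcal F(V)=0$ with the $sN$ boundary conditions
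$$
\pi'G(V)=0,\qquad\pi C_0\mathcal F(V)=0,\qquad C_k\mathcal F(V)=0\quad(1\le k<s).
$$
The principal part of the linearization at $0$ is $A^*A$. It is strongly elliptic by \eqref{eq:ell}, hence properly elliptic. Let $v=e^{ix\cdot\xi}y(t)$, $\xi\ne0$, be a decaying solution of the linearized problem. In Green's formula at frequency $\xi$ with $z=\overline{Av}$, all boundary terms vanish. Thus $Av=0$ and $B_Py(0)=0$, and $v=0$ because $P$ is coercive. So the complementing condition holds, and Morrey's theorem applies. \qed

\begin{rem}\label{rem:sharp}
Take $n=1$, the Cauchy-Riemann system for $V\in\C=\R^2$, and $G(V)=|V|^2-1$. All points are elliptic. The decaying exponential solutions are multiples of $(1,\pm i)$, so the points of the unit circle are coercive. Every inner function is a solution. There are infinite Blaschke products in the little Bloch space \cite{Bi}, and we can transfer one to the half-plane so that its zeros accumulate at $0$. Then $\sup_{T_r}t|\nabla V|\to0$, hence $\|V\|_{\BMO(T_r)}\to0$, but $V$ is not continuous at $0$.
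\end{rem}

\section{Applications to elliptic systems}\label{sec:adn}

We state Corollary \ref{cor:adn} precisely and prove it. Let $t_j\ge0$, $s_i\le0$ and $r_h\le0$ be integers; Douglis-Nirenberg weights can always be shifted to have these signs. Consider
\begin{align*}
\mathcal F_i\big(\bx,(\pd^\alpha u_j)_{|\alpha|\le s_i+t_j}\big)&=0\quad\text{in }T_1,\\
\mathcal G_h\big(x,(\pd^\alpha u_j)_{|\alpha|\le r_h+t_j}\big)&=0\quad\text{on }Q_1,
\end{align*}
with smooth $\mathcal F_i,\mathcal G_h$. A classical solution is one with $u_j\in C^{t_j}(\overline{T_1})$. Assume that the principal part of the linearization at $0$ is elliptic and satisfies the complementing condition \cite{ADN}. The corollary says that $u$ is smooth up to the boundary near $0$, and analytic if the $\mathcal F_i,\mathcal G_h$ are. The new case is the one where some $r_h$ is $0$.

\begin{proof}[Proof of Corollary \ref{cor:adn}]
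Let $V$ consist of $\bx$ and of $V_{j,\alpha}=\pd^\alpha u_j$, $|\alpha|\le t_j$. It is continuous. The derivatives of order $-s_i$ of the $i$th equation are pointwise relations $H_{i\beta}(V)=0$. Thus $V$ solves the first order system
\begin{gather*}
\pd_k\bx=e_k,\qquad \pd_kV_{j,\alpha}=V_{j,\alpha+e_k}\quad(|\alpha|<t_j),\\
\pd_kV_{j,\alpha+e_l}=\pd_lV_{j,\alpha+e_k}\quad(|\alpha|=t_j-1),\qquad\pd_kH_{i\beta}(V)=0.
\end{gather*}
The tangential derivatives of order $-r_h$ of the boundary conditions give $G(V_0)=0$.

Let $\dot V$ solve $A_{V(0)}(\pd)\dot V=0$. Suppose that it is either a plane wave with real frequency $\zeta\ne0$, or of the form $e^{ix\cdot\xi}v(t)$ with $v$ as in \eqref{eq:LS}. In both cases, some $\pd_k$ acts on $\dot V$ as multiplication by a number $c\ne0$. So the components of $\dot V$ of lower order vanish. By the compatibility conditions, those of top order are $\pd^\alpha\dot u_j$, where $\dot u_j=c^{-t_j}\dot V_{j,t_je_k}$. After dividing by powers of $c$, the remaining relations say that $\dot u$ solves the principal part of the linearized system, and in the second case also the linearized boundary conditions. Hence $\dot u=0$. So $V(0)$ is coercive, and Theorem \ref{thm:main1} applies.

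For a weak solution $u\in C^1(\overline{T_1})$ of \eqref{eq:model}, we take $t_j=1$ and use the system \eqref{eq:model} itself in place of $\pd_kH_{i\beta}(V)=0$. The argument is unchanged.
\end{proof}

\section{Application to free boundaries}

\begin{defn}\label{def:triple}
The triple $(q,P^+,P^-)$ is \emph{coercive} for \eqref{eq:fb} if $P^\pm$ are elliptic and the following holds for all $\xi\ne0$. Let $b\in\C$ and $v^\pm\in H^1(\R_\pm)$ satisfy
\begin{equation}\label{eq:exp}
\sum_{j=0}^nDF_j^\pm(P^\pm)\,\pd_j\big(e^{ix\cdot\xi}v^\pm(t-q\cdot x)\big)=0
\end{equation}
and $DG(q,P^+,P^-)\big(ib\xi,v^+(0),v^-(0)\big)=0$. Then $b=0$ and $v^\pm=0$.
\end{defn}

Here $be^{ix\cdot\xi}$ is the displacement of the plane $t=q\cdot x$.

\subsection{Proof of Theorem \ref{thm:main2}}
We flatten $\Gamma$ by mollifying $\varphi$, as in the change of variables of Dahlberg, Kenig and Stein (see \cite{KP}). We choose the kernel so that the change of variables itself solves an elliptic problem. No hodograph transform is needed.

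After a cut-off, $\varphi$ has compact support. Let $k(y)=c_n(1+|y|^2)^{-(n+3)/2}$ with $\int k=1$, so that $\hat k(\xi)=(1+|\xi|)e^{-|\xi|}$. Set
$$
\Phi(t,x)=\int k(y)\varphi(x-ty)\,dy,\qquad U=\nabla\Phi=(U_\perp,U_\parallel).
$$
Then $\Delta^2\Phi=0$ for $t>0$, and
$$
U_\perp=-\int k(y)\,y\cdot\nabla\varphi(x-ty)\,dy,\qquad U_\parallel=\int k(y)\nabla\varphi(x-ty)\,dy.
$$
The kernels are integrable, the first one has mean $0$, and $\nabla\varphi\in L^\infty\cap\VMO$. So $U$ is bounded, and
$$
|U_\perp(t,x)|+|U_\parallel(t,x)-(\nabla\varphi)_{Q(x,t)}|\to0
$$
uniformly as $t\to0$. It follows that $U$ has trace $(0,\nabla\varphi)$ and that $\|U\|_{\BMO(T_r)}\to0$ as $r\to0$.

For small $r$, we have $|U_\perp|\le\frac12$ on $T_r$. The maps $\Psi^\pm(t,x)=(\pm t+\Phi(t,x),x)$ are then bi-Lipschitz from $T_r$ onto neighborhoods of $0$ in $\Omega^\pm$. They are smooth for $t>0$ and preserve vertical lines. So $\wt V^\pm=V^\pm\circ\Psi^\pm$ are in $\VMO$ and have traces $V_0^\pm$. They satisfy
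\begin{equation}\label{eq:flat}
\pd_t\Big(F_0^\pm-\sum_{j\ge1}U_jF_j^\pm\Big)+\sum_{j\ge1}\pd_j\big((U_\perp\pm1)F_j^\pm\big)=(U_\perp\pm1)H^\pm,
\end{equation}
where $F_j^\pm$ and $H^\pm$ are evaluated at $\wt V^\pm$. We add the equations
\begin{equation}\label{eq:U}
\operatorname{curl}U=0,\qquad\Delta\divv U=0,
\end{equation}
and the boundary conditions $U_\perp=0$ and $G(U_\parallel,\wt V^+,\wt V^-)=0$. Replace each equation of order one by all its derivatives of order two. This does not change the exponential solutions with non-zero frequency. We obtain a system \eqref{eq:main} with $s=3$ for $Z=(U,\wt V^+,\wt V^-)$.

Let us linearize. In \eqref{eq:flat}, the variation $\dot U$ occurs only through
$$
\sum_{j\ge1}F_j^\pm(P^\pm)\,(\pd_j\dot U_\perp-\pd_t\dot U_j),
$$
which vanishes since $\operatorname{curl}\dot U=0$. What remains is the linearization of the original system after a linear change of variables. The system \eqref{eq:U} is elliptic. So $Z$ takes values in a compact set of elliptic points.

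The decaying solutions of \eqref{eq:U} at frequency $\xi$ with $\dot U_\perp=0$ at $t=0$ are
\begin{equation}\label{eq:b}
\dot U=b\,\nabla\big((1+t|\xi|)e^{-t|\xi|+ix\cdot\xi}\big),\qquad b\in\C.
\end{equation}
For these, $\dot U_\parallel=ib\xi e^{ix\cdot\xi}$ at $t=0$. Thus $((0,q),P^+,P^-)$ is a coercive point whenever $(q,P^+,P^-)$ is a coercive triple. By Theorem \ref{thm:main1}, $Z$ is smooth, or analytic, up to the boundary near $0$. The same is then true of $\varphi$, $\Psi^\pm$ and $V^\pm$. \qed

\subsection{The semilinear case}

\begin{prop}\label{prop:auto}
In Theorem \ref{thm:main2}, assume that the $F_j^\pm$ are linear, and that $B(\nabla\varphi)(V_0^+,V_0^-)=0$ for some smooth matrix function $B$. Assume also that, for $q$ in the essential range of $\nabla\varphi$ and $\xi\ne0$, the only solution of \eqref{eq:exp} with $B(q)(v^+(0),v^-(0))=0$ is $0$. Then the $\VMO$ hypothesis is needed only for $\nabla\varphi$.
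\end{prop}

\begin{proof}
By linearity, $Z_\eta=(U,\eta\wt V^+,\eta\wt V^-)$ solves a system \eqref{eq:inhom} with the same principal part as $Z$ and with bounded $f$. We take as boundary condition
$$
\big(U,\ B(U_\parallel)(\eta\wt V^+,\eta\wt V^-)\big)=\big((0,\nabla\varphi),0\big)=:g.
$$
Its linearization forces $b=0$ in \eqref{eq:b}, and then $v^\pm=0$. So all the points $((0,q),P^+,P^-)$ are coercive, and $K,K_0$ can be chosen independently of $\eta\le1$. As $\wt V^\pm$ are bounded, the smallness condition of Theorem \ref{thm:decay} holds for $Z_\eta$ when $\eta$ and $r_0$ are small. Since $g\in\VMO$, part (1) of that theorem gives $\omega(0,r)\to0$ for $Z_\eta$, hence for $Z$. This is all that the previous proof required.
\end{proof}

\subsection{Proof of Corollary \ref{cor:ns}}
Let $V=(u,M,p)$ with $M_{ij}=\pd_ju_i$. Then
\begin{gather*}
\pd_ju_i=M_{ij},\qquad\pd_kM_{ij}=\pd_jM_{ik},\qquad\pd_k\tr M=0,\\
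\pd_ip-\sum_j\pd_jM_{ij}=-\sum_jM_{ij}u_j,
\end{gather*}
where the last right hand side is $0$ for the Stokes system. The principal part is linear. Its exponential solutions are $(0,\nabla\dot u,\dot p)$, where $(\dot u,\dot p)$ solves the Stokes system. In particular, it is elliptic.

The functions $u(\varphi(x)+\delta,x)$ tend to $0$ uniformly as $\delta\to0$, and their gradients converge boundedly almost everywhere. So the traces satisfy
\begin{equation}\label{eq:ns}
M(e_j+\pd_j\varphi\,e_0)=0\quad(1\le j\le n),\qquad|M|^2=\text{const}>0.
\end{equation}
With $q=\nabla\varphi$ and $\nu=(1,-q)$, this gives $M=a\otimes\nu$. Here $|a|$ is bounded from below, and $a\cdot\nu=\tr M=0$.

We check that such points are coercive. Let $\dot u=e^{ix\cdot\xi}y(t-q\cdot x)$ and $\dot p$ be a decaying solution of the Stokes system. Integration by parts along the line $x=0$ gives
\begin{equation}\label{eq:energy}
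\int_0^\infty|\nabla\dot u|^2\,dt=-\overline{y(0)}\cdot\big((\nu\cdot\nabla)\dot u-\dot p\,\nu\big)(0).
\end{equation}
The linearization of \eqref{eq:ns} reads $y(0)=-ba$ and $a\cdot(\nu\cdot\nabla)\dot u(0)=0$. As $a\cdot\nu=0$, the right hand side of \eqref{eq:energy} vanishes. Hence $\dot u=0$, then $\dot p=0$, and $b=0$ since $a\ne0$.

The first condition in \eqref{eq:ns} is linear in $V$. At fixed $q$, it gives $y(0)=0$, and again $\dot u=0$ and $\dot p=0$ by \eqref{eq:energy}. So Proposition \ref{prop:auto} and Theorem \ref{thm:main2} apply at every point of $\Gamma$. \qed

\end{document}
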